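\documentclass[12pt]{article}

\usepackage[margin=1.17in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\ds}{\,d\sigma}

\begin{document}

\title{\textbf{A direct proof of the sharp Sobolev inequalities under first moment constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<n$ and $q=np/(n-p)$. Frank, Jin, Wang and Xiong showed that the functions $u\in W^{1,p}(\Sn)$ with $\int_{\Sn}x|u|^q\ds=0$ obey
\[
 \|u\|_{L^q(\Sn)}^p\leq 2^{-p/n}S_{n,p}^p\|\nabla u\|_{L^p(\Sn)}^p+B\|u\|_{L^p(\Sn)}^p
\]
with a finite $B$ exactly when $p\leq2$ or $n<3p-2$, and that the analogous inequality with squared norms holds whenever $p\geq2$. Here $S_{n,p}$ is the best Euclidean Sobolev constant. We give a short proof of their whole theorem that uses neither concentration compactness nor stability of the Sobolev inequality. We apply the Euclidean inequality to $(x\cdot z)_+^2u$ and average over $z\in\Sn$. The factor $2^{-p/n}$ then comes from H\"older's inequality and the arithmetic--geometric mean inequality. For $2<p<n<3p-2$, we apply the same estimate to $|u|+(1+|u|)^{-\beta}$ with a small $\beta>0$.
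\end{abstract}

\section{Introduction}

Fix an integer $n\geq2$ and an exponent $1<p<n$, and put $q=np/(n-p)$. By the theorem of Aubin \cite{Aubin1976} and Talenti \cite{Talenti}, the best constant in
\begin{equation}\label{eq:euclidean}
 \|g\|_{L^q(\Rn)}\leq S_{n,p}\|\nabla g\|_{L^p(\Rn)},\qquad g\in W^{1,p}(\Rn),
\end{equation}
is $S_{n,p}=\|\nabla V\|_{L^p(\Rn)}^{-1}$, where
\begin{equation}\label{eq:talenti}
 V(y)=c_{n,p}\bigl(1+|y|^{p/(p-1)}\bigr)^{-\frac{n-p}{p}}
\end{equation}
and $c_{n,p}>0$ is chosen so that $\|V\|_{L^q(\Rn)}=1$.

The same constant is admissible on every closed Riemannian manifold, provided that a multiple of the $L^p$ norm is added and all norms are raised to the power $\min\{p,2\}$. This is due to Hebey--Vaugon \cite{HebeyVaugon}, Aubin--Li \cite{AubinLi} and Druet \cite{Druet1999}. With $p$-th powers and $p>2$, the inequality may fail in the presence of positive curvature, as Druet \cite{Druet1998} discovered. The admissible powers on the round sphere have been classified by Zhou--Zou \cite{ZhouZouPowers}.

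On the unit sphere $\Sn\subset\mathbb R^{n+1}$, with surface measure $d\sigma$, the constant improves for functions with
\begin{equation}\label{eq:constraint}
 \int_{\Sn}x\,|u(x)|^q\ds(x)=0.
\end{equation}
Aubin \cite{Aubin1979} showed that for such functions the $p$-power inequality holds with gradient coefficient $2^{-p/n}S_{n,p}^p+\varepsilon$ and a lower-order coefficient $B_\varepsilon$, for any $\varepsilon>0$. Hang--Wang \cite{HangWang} found the analogue for moments of higher order. Whether $\varepsilon=0$ is allowed was recently settled by Frank--Jin--Wang--Xiong \cite[Theorem~1.1]{FJWX}. The purpose of this paper is to give a short and elementary proof of their theorem.

\begin{theorem}[Frank--Jin--Wang--Xiong]\label{thm:main}
Let $\mathcal C$ be the set of all $u\in W^{1,p}(\Sn)$ for which \eqref{eq:constraint} holds.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
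\item For $2\leq p<n$, there is a finite $B=B(n,p)$ with
\begin{equation}\label{eq:main-square}
 \|u\|_{L^q(\Sn)}^2\leq 2^{-2/n}S_{n,p}^2\|\nabla u\|_{L^p(\Sn)}^2+B\|u\|_{L^p(\Sn)}^2
 \quad\text{for all }u\in\mathcal C.
\end{equation}
\item A finite $B=B(n,p)$ with
\begin{equation}\label{eq:main-p}
 \|u\|_{L^q(\Sn)}^p\leq 2^{-p/n}S_{n,p}^p\|\nabla u\|_{L^p(\Sn)}^p+B\|u\|_{L^p(\Sn)}^p
 \quad\text{for all }u\in\mathcal C
\end{equation}
exists if and only if $1<p\leq2$ or $2<p<n<3p-2$.
\end{enumerate}
In neither inequality can the gradient coefficient be lowered.
\end{theorem}

To our knowledge, the only previous proof of the full statement is the one in \cite{FJWX}. It is direct for $p<2n/(n+1)$. For larger $p$ it argues by contradiction. Concentration compactness \cite{Lions} produces two bubbles, and their second moments are estimated with the stability theorem of Figalli--Zhang \cite{FigalliZhang}. A second, finer analysis of this kind covers $2<p<n<3p-2$. For $p=2$ more is known. Zhou--Zou \cite{ZhouZou} obtained this case independently, together with moments of order two and three, by a bubble decomposition. Wei--Yan--Ye \cite{WYY} found the optimal value $B=|\Sn|^{-2/n}$ by studying constrained minimizers, and Wei--Yan \cite{WeiYan} gave another proof through a Liouville theorem. Our argument does not give the optimal $B$.

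Our proof compares both sides of \eqref{eq:main-p} with a single quantity $N(u)$, a normalized average over $z\in\Sn$ of $\|(x\cdot z)_+^2u\|_{L^q(\Sn)}^p$. There are two new observations. The first is that \eqref{eq:constraint} implies $N(u)\geq2^{p/n}\|u\|_{L^q(\Sn)}^p$ with no error term, so that we need no information about how $u$ concentrates. Estimating $N(u)$ from above by \eqref{eq:euclidean} then gives (i), and also (ii) for $p\leq2$. The second observation is that $N$ is monotone. We may therefore replace $u$ in the upper bound by a larger function with a smaller gradient, and this function need not satisfy \eqref{eq:constraint}. When $2<p<n<3p-2$, the energy saved in this way pays for the localization error.

Several ingredients come from earlier work. Applying the Sobolev inequality to $u$ times cutoffs adapted to the coordinate functions goes back to Aubin \cite{Aubin1979}. Averaging over stereographic poles and over rotated cutoffs, so that a linear term cancels, is taken from \cite{FJWX}, and Lemma~\ref{lem:upper} is a variant of an estimate proved there. The rotated cutoffs in \cite{FJWX} are $(x\cdot z)_\pm^{1/q}$. They match the constraint exactly, but their singular gradients force $p<2n/(n+1)$. Zhou--Zou \cite[Theorem~1.6]{ZhouZou} used partitions of unity to bound $B_\varepsilon$ by a negative power of $\varepsilon$, and averages involving $(x\cdot z)_\pm$ also occur in \cite{WeiYan}. The polynomial $(1+x\cdot y)/2$ in Lemma~\ref{lem:lower} is the one used to bound the atoms of a balanced measure; see \cite{Putterman} and \cite[Lemma~2.2]{ZhouZou}. Gaining a remainder by applying the Sobolev inequality to a larger function is an idea of Brezis--Lieb \cite{BrezisLieb}, and the weighted energy that we gain is familiar from Boccardo--Gallou\"et \cite{BoccardoGallouet}. For the negative statements we use two antipodal bubbles, as is done in \cite{FJWX} following \cite{Druet1998}. We place them on the sphere by orthogonal projection, which makes cutoffs and asymptotic expansions unnecessary.

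Section~\ref{sec:estimates} contains the two bounds for $N$. Section~\ref{sec:proof} deduces the inequalities of Theorem~\ref{thm:main} from them, and then treats sharpness and failure.

From now on, $S=S_{n,p}$, $t_+=\max\{t,0\}$, and $\|\cdot\|_s$ is the norm of $L^s(\Sn)$. The letters $c$ and $C$ stand for positive constants that depend only on $n$, $p$ and the auxiliary exponents fixed in the proof. Besides \eqref{eq:euclidean}, \eqref{eq:talenti} and elementary inequalities, we use only the Sobolev chain rule and the embedding $W^{1,p}(\Sn)\subset L^q(\Sn)$.

\section{Averaged localization and first moments}\label{sec:estimates}

This section defines the averaged norm $N$ and estimates it from both sides. For $z\in\Sn$ and $x\in\mathbb R^{n+1}$, let
\[
 \phi_z(x)=\kappa\,(x\cdot z)_+^2.
\]
By rotation invariance and homogeneity, we can fix $\kappa=\kappa(n,p)>0$ so that
\begin{equation}\label{eq:partition}
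 \int_{\Sn}\phi_z(x)^p\ds(z)=|x|^{2p}\qquad\text{for all }x\in\mathbb R^{n+1}.
\end{equation}
For $f\in L^q(\Sn)$, define
\[
 N(f)=\int_{\Sn}\|\phi_zf\|_q^p\ds(z).
\]
Note that $N(f)\leq N(h)$ whenever $|f|\leq|h|$.

We start with the lower bound, which is the only estimate that uses the constraint.

\begin{lemma}\label{lem:lower}
If $u\in L^q(\Sn)$ satisfies \eqref{eq:constraint}, then $N(u)\geq2^{p/n}\|u\|_q^p$.
\end{lemma}

\begin{proof}
We may assume that $\|u\|_q=1$. Then $d\mu=|u|^q\ds$ is a probability measure with $\int x\,d\mu=0$. For $s>0$, put
\[
 A_s=\int_{\Sn}\|\phi_z\|_{L^s(\mu)}^p\ds(z).
\]
Thus $A_q=N(u)$, and $A_p=1$ by \eqref{eq:partition}. With $\theta=n/(n+p)$ we have $\frac1p=\frac\theta q+\frac{1-\theta}{p/2}$. H\"older's inequality, first for $\mu$ and then for $\sigma$, gives
\[
 1=A_p\leq\int_{\Sn}\|\phi_z\|_{L^q(\mu)}^{p\theta}\|\phi_z\|_{L^{p/2}(\mu)}^{p(1-\theta)}\ds(z)
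 \leq A_q^{\theta}A_{p/2}^{1-\theta}.
\]
Hence $N(u)\geq A_{p/2}^{-p/n}$, and it remains to show that $A_{p/2}\leq1/2$.

Let $x,y\in\Sn$. Since $a_+b_+\leq\bigl(\frac{a+b}2\bigr)_+^2$ for real $a$ and $b$, we have $\sqrt{\phi_z(x)\phi_z(y)}\leq\phi_z\bigl(\frac{x+y}2\bigr)$. By \eqref{eq:partition},
\[
 \int_{\Sn}\phi_z(x)^{p/2}\phi_z(y)^{p/2}\ds(z)
 \leq\Bigl|\frac{x+y}2\Bigr|^{2p}\leq\Bigl|\frac{x+y}2\Bigr|^2=\frac{1+x\cdot y}2.
\]
Integration with respect to $d\mu(x)\,d\mu(y)$ yields
\[
 A_{p/2}\leq\frac12+\frac12\Bigl|\int_{\Sn}x\,d\mu\Bigr|^2=\frac12.\qedhere
\]
\end{proof}

The upper bound holds without any constraint.

\begin{lemma}\label{lem:upper}
Every nonnegative $f\in W^{1,p}(\Sn)$ satisfies
\[
 N(f)\leq S^p\|\nabla f\|_p^p+C\|f\|_p^p+
 \begin{cases}
 0,&p\leq2,\\
 C\int_{\Sn}|\nabla f|^{p-2}f^2\ds,&p>2.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Fix $z\in\Sn$, and let $y\in\Rn$ be the stereographic coordinate with pole $-z$. The metric of $\Sn$ is then $\Omega^2\,dy^2$, with $\Omega=2/(1+|y|^2)=1+x\cdot z$. As a function of $y$, the product $g=\Omega^{(n-p)/p}\phi_zf$ vanishes for $|y|\geq1$ and belongs to $W^{1,p}(\Rn)$. Since $d\sigma=\Omega^n\,dy$ and $|\nabla_yg|=\Omega|\nabla_{\Sn}g|$, inequality \eqref{eq:euclidean} for $g$ reads
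\begin{equation}\label{eq:local}
 \|\phi_zf\|_q^p\leq S^p\int_{\Sn}|\phi_z\nabla f+fX_z|^p\ds,
\end{equation}
where, with $t=(x\cdot z)_+$,
\[
 X_z(x)=\nabla\phi_z+\frac{n-p}p\,\phi_z\nabla\log\Omega
 =\kappa\Bigl(2t+\frac{n-p}p\,\frac{t^2}{1+t}\Bigr)\bigl(z-(x\cdot z)x\bigr).
\]
Both $\phi_z(x)$ and $X_z(x)$ are bounded on $\Sn\times\Sn$. For fixed $x$, the isometry $z\mapsto2(x\cdot z)x-z$ preserves $\phi_z(x)$ and changes the sign of $X_z(x)$. Therefore
\begin{equation}\label{eq:cancel}
 \int_{\Sn}\phi_z(x)^{p-1}X_z(x)\ds(z)=0.
\end{equation}

The gradient of $a\mapsto|a|^p$ is H\"older continuous of order $p-1$ if $p\leq2$, and its Hessian is $O(|a|^{p-2})$ if $p>2$. Hence, for all vectors $a$ and $b$,
\[
 |a+b|^p\leq|a|^p+p|a|^{p-2}a\cdot b+C|b|^p+
 \begin{cases}
 0,&p\leq2,\\
 C|a|^{p-2}|b|^2,&p>2,
 \end{cases}
\]
where $|a|^{p-2}a=0$ for $a=0$. Use this in \eqref{eq:local} with $a=\phi_z\nabla f$ and $b=fX_z$, and integrate over $z$. The first term gives $S^p\|\nabla f\|_p^p$ by \eqref{eq:partition}, and the second gives zero by \eqref{eq:cancel}. The remaining terms have the stated bounds because $\phi_z$ and $X_z$ are bounded.
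\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing from $u$ to $|u|$ affects neither the norms nor the constraint. In Steps~1 and~2 we therefore take $u\in\mathcal C$ nonnegative and not identically zero.

\medskip
\noindent\textit{Step 1. The inequalities with power $\min\{p,2\}$.}
For $p\leq2$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
 2^{p/n}\|u\|_q^p\leq N(u)\leq S^p\|\nabla u\|_p^p+C\|u\|_p^p.
\]
This is \eqref{eq:main-p}, and for $p=2$ it is also \eqref{eq:main-square}. For $p>2$, put $a=S\|\nabla u\|_p$ and $b=\|u\|_p$. The two lemmas and H\"older's inequality give, with some $C\geq1$,
\[
 2^{p/n}\|u\|_q^p\leq a^p+Cb^2\max\{a,b\}^{p-2}
 \leq(a^2+Cb^2)\max\{a,b\}^{p-2}\leq(a^2+Cb^2)^{p/2}.
\]
Raising this to the power $2/p$ proves \eqref{eq:main-square}.

\medskip
\noindent\textit{Step 2. The $p$-power inequality for $2<p<n<3p-2$.}
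For $0\leq\beta<1$, let
\[
 r=p+\frac{(1+\beta)(p-2)}2,\qquad\gamma=1-\frac{1+\beta}p\in(0,1).
\]
At $\beta=0$,
\[
 \gamma q-r=\frac{n(p-1)}{n-p}-\frac{3p-2}2=\frac{p(3p-2-n)}{2(n-p)}>0.
\]
We can thus fix $\beta=\beta(n,p)\in(0,1)$ such that $p<r<\gamma q<q$. By homogeneity, we may assume that $\|u\|_r=1$. Define
\[
 v=1+u,\qquad w=u+v^{-\beta},\qquad E=\int_{\Sn}v^{-1-\beta}|\nabla u|^p\ds.
\]
Then $u\leq w\leq v$ and $\|v\|_r\leq C$. By the chain rule, $w\in W^{1,p}(\Sn)$ and $\nabla w=(1-\beta v^{-1-\beta})\nabla u$. The factor in parentheses lies in $(0,1)$, so
\[
 \|\nabla w\|_p^p\leq\|\nabla u\|_p^p-\beta E.
\]
Moreover, $\|w\|_p\leq C$, and by the definition of $r$ and H\"older's inequality,
\[
 \int_{\Sn}|\nabla w|^{p-2}w^2\ds
 \leq\int_{\Sn}\bigl(v^{-1-\beta}|\nabla u|^p\bigr)^{1-2/p}(v^r)^{2/p}\ds
 \leq CE^{1-2/p}.
\]
Now apply Lemma~\ref{lem:lower} to $u$ and Lemma~\ref{lem:upper} to $w$. Since $N(u)\leq N(w)$, we obtain
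\begin{equation}\label{eq:gain}
 D:=2^{p/n}\|u\|_q^p-S^p\|\nabla u\|_p^p\leq C+CE^{1-2/p}-\beta S^pE.
\end{equation}

We have to show that $D\leq C\|u\|_p^p$, and we may suppose that $D>0$. Then \eqref{eq:gain} forces $E\leq C$, and hence $D\leq C$. Since $\|\nabla(v^\gamma)\|_p^p=\gamma^pE$ and $v^\gamma\leq v$, the Sobolev embedding gives
\[
 \|u\|_{\gamma q}^\gamma\leq\|v^\gamma\|_q\leq C\bigl(E^{1/p}+\|v\|_p\bigr)\leq C.
\]
As $p<r<\gamma q$, there is $\tau=\tau(n,p)\in(0,1)$ for which H\"older's inequality yields
\[
 1=\|u\|_r\leq\|u\|_p^\tau\|u\|_{\gamma q}^{1-\tau}\leq C\|u\|_p^\tau.
\]
Thus $\|u\|_p\geq c$. Together with $D\leq C$, this proves \eqref{eq:main-p}.

\medskip
\noindent\textit{Step 3. Optimality of the gradient coefficients.}
Let $1<p<n$, and write $x=(y,x_{n+1})\in\Sn$ with $y\in\Rn$. For $V$ from \eqref{eq:talenti} and $0<\lambda<1/2$, put
\[
 u_\lambda(x)=V_\lambda(y),\qquad V_\lambda(y)=\lambda^{-\frac{n-p}p}V(y/\lambda).
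\]
The function $u_\lambda$ is even and of class $C^1$, so it belongs to $\mathcal C$. On each of the hemispheres $\pm x_{n+1}>0$ we have $d\sigma=(1-|y|^2)^{-1/2}\,dy$. Since $V_\lambda$ is radial, we also have $|\nabla u_\lambda|^2=(1-|y|^2)|\nabla V_\lambda|^2$. Consequently,
\begin{equation}\label{eq:test-gradient}
 S^p\|\nabla u_\lambda\|_p^p=2S^p\int_{|y|<1}(1-|y|^2)^{\frac{p-1}2}|\nabla V_\lambda|^p\,dy\leq2.
\end{equation}

Let $\alpha=(n-p)/(p-1)$, and fix any $k$ with $0<k\leq\alpha$ and $k<p$. From $V(y)\leq C\min\{1,|y|^{-\alpha}\}$ and $\alpha p=n-p+\alpha$ we get $V_\lambda(y)^p\leq C\lambda^k|y|^{p-k-n}$. Therefore
\begin{equation}\label{eq:test-p}
 \|u_\lambda\|_p^p\leq C\lambda^k\int_{|y|<1}\frac{|y|^{p-k-n}}{\sqrt{1-|y|^2}}\,dy\leq C\lambda^k.
\end{equation}
Also $\int_{|y|>1}V_\lambda^q\,dy\leq C\lambda^{\alpha q-n}$, and $\alpha q-n=n/(p-1)>k$. Since $\frac pn+\frac pq=1$, it follows that
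\begin{equation}\label{eq:test-q}
 2^{p/n}\|u_\lambda\|_q^p\geq2\Bigl(\int_{|y|<1}V_\lambda^q\,dy\Bigr)^{p/q}\geq2-C\lambda^k.
\end{equation}
Suppose that $\|u\|_q^m\leq A\|\nabla u\|_p^m+B\|u\|_p^m$ holds on $\mathcal C$, where $m\in\{2,p\}$ and $A,B\geq0$. Taking $u=u_\lambda$ and letting $\lambda\to0$, we find from \eqref{eq:test-gradient}--\eqref{eq:test-q} that $2^{m/q}\leq2^{m/p}S^{-m}A$. This means that $A\geq2^{-m/n}S^m$.

\medskip
\noindent\textit{Step 4. No finite $B$ exists in \eqref{eq:main-p} when $p>2$ and $n\geq3p-2$.}
In this range $\alpha\geq2$, and we take $k=\min\{\alpha,(p+2)/2\}$ in Step~3. Since $(1-t)^{(p-1)/2}\leq1-t/2$ for $0\leq t\leq1$, the bound \eqref{eq:test-gradient} improves to
\[
 S^p\|\nabla u_\lambda\|_p^p\leq2-S^pI_\lambda,\qquad
 I_\lambda=\int_{|y|<1}|y|^2|\nabla V_\lambda|^p\,dy.
\]
If \eqref{eq:main-p} held with a finite $B$, then this estimate, \eqref{eq:test-p} and \eqref{eq:test-q} would give $I_\lambda=O(\lambda^k)$ as $\lambda\to0$. On the other hand, \eqref{eq:talenti} shows that $|\nabla V(y)|^p\geq c|y|^{-n-\alpha}$ for $|y|\geq1$, so
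\[
 \lambda^{-k}I_\lambda=\lambda^{2-k}\int_{|y|<1/\lambda}|y|^2|\nabla V|^p\,dy
 \geq c\lambda^{2-k}\int_1^{1/\lambda}t^{1-\alpha}\,dt.
\]
If $\alpha>2$, then $k>2$ and the right side tends to infinity. If $\alpha=2$, then $k=2$ and the right side equals $c\log(1/\lambda)$. Either way we reach a contradiction.
\end{proof}

\end{document}
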